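\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tT}{\mathbb{T}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
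\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the zero-electron-mass limit\\
for viscous plasmas in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donatelli, Feireisl and Novotn\'y proved two theorems on the
zero-electron-mass limit of the Navier--Stokes--Poisson system with
ill-prepared data. At fixed viscosity, the limit is a damped incompressible
Navier--Stokes flow, provided the Neumann Laplacian has no eigenvalues. At
vanishing viscosity in a waveguide, it is a damped Euler flow. We derive both
theorems from one ordinary differential equation, satisfied by the
low-frequency acoustic part of the weak solution. Its virial identity replaces
the RAGE theorem. Its energy identity replaces the acoustic corrector and the
relative entropy inequality. The proof covers finite energy weak solutions and
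cylinders with unbounded cross-section.
\end{abstract}

\section{Introduction}

Light electrons oscillate rapidly about the neutral state of a plasma. In an
unbounded domain these oscillations can escape to infinity and leave an
incompressible flow behind. Donatelli, Feireisl and Novotn\'y \cite{DFN} made
this picture rigorous for weak solutions, and the purpose of this paper is to
give a simpler proof of their two theorems.

\subsection{Equations}

Let $\ep^2$ be the ratio of the electron mass to the ion mass, $\Ov n>0$ the
ion density, and $\tau>0$ the relaxation time. The electron density $n$, the
velocity $\vu$ and the electric potential $\Phi$ satisfy
\begin{gather}
\partial_t n+\Div(n\vu)=0,\qquad \Delta\Phi=n-\Ov n,\label{i1}\\
\partial_t(n\vu)+\Div(n\vu\otimes\vu)+\frac1{\ep^2}\nabla p(n)
=\Div\tS(\nabla\vu)+\frac1{\ep^2}n\nabla\Phi-\frac1\tau n\vu\label{i2}
\end{gather}
in $(0,T)\times\Omega$, where $\Omega\subset\R^3$, $T<\infty$, and
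\[
\tS(\nabla\vu)=\mu_\ep\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\tI\Big),
\qquad\mu_\ep>0.
\]
With $\nu$ the outer normal, the boundary and far field conditions are
\begin{equation}\label{i3}
\vu\cdot\nu=0,\quad[\tS(\nabla\vu)\nu]\times\nu=0,\quad\nabla\Phi\cdot\nu=0
\ \text{ on }\partial\Omega;\qquad \vu,\Phi\to0\ \text{ as }|x|\to\infty.
\end{equation}

\subsection{Ill-prepared initial data}

For smooth solutions of related models, the limit $\ep\to0$ was studied by
Al\`i et al.\ \cite{ACJP} with well-prepared data, and by Xu and Zhang
\cite{XZ} and Chen, Donatelli and Marcati \cite{CDM} with ill-prepared data.
As in \cite{DFN}, we consider weak solutions with ill-prepared data of bounded
energy:
\begin{equation}\label{data}
\begin{gathered}
n(0)=\Ov n+\ep N_{0,\ep},\qquad\vu(0)=\vu_{0,\ep},\qquad\Phi(0)=\Phi_{0,\ep},\\
\|N_{0,\ep}\|_{L^2\cap L^\infty(\Omega)}+\|\vu_{0,\ep}\|_{L^2(\Omega)}
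+\ep^{-1}\|\nabla\Phi_{0,\ep}\|_{L^2(\Omega)}\le c .
\end{gathered}
\end{equation}
Here $\Phi_{0,\ep}$ solves the Neumann problem
$\Delta\Phi_{0,\ep}=\ep N_{0,\ep}$.

\subsection{Spatial domain}

Throughout, $\Omega$ is a \emph{uniform $C^3$ domain}. That is, there are
$\alpha,\beta,K>0$ such that, near each boundary point and in suitable
Cartesian coordinates, $\partial\Omega$ is the graph over a disc of radius
$\alpha$ of a function with $C^3$ norm at most $K$, and within vertical
distance $\beta$ of this graph $\Omega$ consists of the points below it.

\subsubsection{Constant viscosity}

Let $-\Delta_N$ be the self-adjoint operator in $L^2(\Omega)$ given by the
form $\int_\Omega|\nabla\psi|^2\dd x$ on $W^{1,2}(\Omega)$. We assume that
\begin{equation}\label{spec}
\Delta_N\ \text{has no eigenvalues.}
\end{equation}

\subsubsection{Vanishing viscosity}

In this case we assume that
\begin{equation}\label{cyl}
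\Omega=\Sigma\times\R\quad\text{for a domain }\Sigma\subset\R^2 .
\end{equation}
This implies \eqref{spec}, see Section \ref{disp}. The waveguides of
\cite{DFN} are the cases where $\Sigma$ is a smooth bounded domain, a strip,
or the plane.

\subsection{Asymptotic limit}

In \cite{DFN}, local decay of the acoustic waves is obtained from the
variation-of-constants formula and the RAGE theorem, see also \cite{FGN} and,
recently, \cite{YSL}. For the inviscid limit, one solves an auxiliary damped
acoustic system with smoothed data, inserts this corrector into a relative
entropy inequality, and estimates the remainder term by term. The same scheme
is used in later work on related limits, for instance \cite{FKM,TWZ}.

We work only with the solution itself. Let $\vw$ and $\vF$ be the projections
of $n\vu$ and $\nabla\Phi/\ep$ onto a space of gradients of bounded frequency.
For $\Ov n=1$ they satisfy
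\[
\ep\vF'=-\vw,\qquad\ep\vw'=\cA\vF+\ep\vf,
\]
with a bounded symmetric operator $\cA$ and a uniformly bounded force $\vf$.
Each theorem comes from one use of the product rule.
\begin{itemize}
\item Differentiating $\vF\otimes\vw$ shows that every weak limit of
$\int_0^T\vF\otimes\vF\dd t$ is a compact operator commuting with $\cA$. By
\eqref{spec} it is zero. This gives the viscous limit.
\item Differentiating the energy of $(\vw,\vF)$ produces a single nonlinear
term, which vanishes in the limit under \eqref{cyl}. We subtract this energy
from the total energy. By orthogonality, what remains can be treated as if the
data were well prepared. This gives the inviscid limit.
\end{itemize}
The only dispersive input is van der Corput's lemma in one variable. We also
avoid the $L^q$ theory of the Helmholtz projection and the Korn inequality
proved by contradiction in \cite{DFN}.

Several ingredients are borrowed. The divergence form of the electric force,
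and the observation that the electric field makes waves disperse even in a
tube, are from \cite{DFN}. Frequency cut-offs are used in \cite{DFN,FGN}. The
argument with a commuting compact operator is the classical mechanism behind
weak mixing and the RAGE theorem, see Koopman and von Neumann \cite{KvN} and,
for time-averaged density matrices, Lampart and Lewin \cite{LL}. Desjardins
and Grenier \cite{DG} applied Strichartz estimates to the regularized gradient
part of a weak solution. The final Gronwall argument is the modulated energy
method, cf.\ Brenier \cite{Br} and Masmoudi \cite{Ma}. Our contribution is to
run the compactness argument directly on the forced equation, and to replace
the corrector by a projection of the solution.

Section \ref{sw} fixes the notion of solution and Section \ref{m} states the
theorems. Sections \ref{ub} and \ref{a} contain the energy bounds and the
acoustic equation, which are common to both proofs. The viscous limit is
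performed in Section \ref{c} and the inviscid limit in Section \ref{z}.

\section{Finite energy weak solutions}\label{sw}

The pressure is assumed to satisfy
\begin{equation}\label{pres}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad
p'>0\text{ on }(0,\infty),\quad
\lim_{n\to\infty}\frac{p'(n)}{n^{2/3}}=p_\infty>0 .
\end{equation}
Its potential energy relative to $\Ov n$ is
$h(n)=\int_{\Ov n}^n(n-s)\,p'(s)s^{-1}\dd s$.

We write $(a,b)=\int_\Omega a\cdot b\dd x$ whenever the integral exists,
$\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\Omega_r=\Omega\cap B_r$,
where the balls $B_r$ of radius $r$ have a common arbitrary centre. A field
$\varphi$ is \emph{tangential} if $\varphi\cdot\nu=0$ on $\partial\Omega$. Let
\[
G=\text{the closure of }\{\nabla\psi:\psi\in W^{1,2}(\Omega)\}
\text{ in }L^2(\Omega;\R^3).
\]
Then $G^\perp$ consists of the solenoidal tangential fields in $L^2$. The
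Helmholtz projection $\vH$ is the orthogonal projection onto $G^\perp$.

We call $(n,\vu,\Phi)$ a \emph{finite energy weak solution} of
\eqref{i1}--\eqref{data} if the following conditions hold. Values at $t=0$ are
always computed from the initial data.

\medskip\hrule
\begin{itemize}
\item $n\ge0$, and $\vu\in L^2(0,T;W^{1,2}(\Omega;\R^3))$ is tangential.
\item For $t=0$ and a.a.\ $t\in(0,T)$, we have $\nabla\Phi\in G$ and
\begin{equation}\label{w1}
(\nabla\Phi,\nabla\psi)=-(n-\Ov n,\psi)
\quad\text{for all }\psi\in C^1_c(\Ov\Omega).
\end{equation}
\item For each $\psi\in C^1_c(\Ov\Omega)$ and a.a.\ $s\in(0,T)$,
\begin{equation}\label{w2}
\big[(n-\Ov n,\psi)\big]_0^s=\int_0^s(n\vu,\nabla\psi)\dd t .
\end{equation}
\item For each tangential $\varphi\in C^1_c([0,T]\times\Ov\Omega;\R^3)$ and
a.a.\ $s$, with $\tS=\tS(\nabla\vu)$,
\begin{multline}\label{w3}
\big[(n\vu,\varphi)\big]_0^s=\int_0^s\Big\{
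\Big(n\vu,\partial_t\varphi-\frac\varphi\tau\Big)
+\frac1{\ep^2}(n\nabla\Phi,\varphi)\\
+\Big(n\vu\otimes\vu+\frac{p(n)}{\ep^2}\tI-\tS,\nabla\varphi\Big)\Big\}\dd t .
\end{multline}
\item The energy
$\cE=\int_\Omega\big(\frac12n|\vu|^2+\ep^{-2}h(n)
+\frac12\ep^{-2}|\nabla\Phi|^2\big)\dd x$ satisfies, for a.a.\ $s$,
\begin{equation}\label{w4}
\cE(s)+\int_0^s\Big\{(\tS,\nabla\vu)+\frac1\tau\|\sqrt n\,\vu\|^2\Big\}\dd t
\le\cE(0).
\end{equation}
\end{itemize}
\hrule\medskip

The suitable weak solutions of \cite{DFN} belong to this class. Indeed,
\eqref{w4} is their relative entropy inequality for the test pair $(\Ov n,0)$.
The condition $\nabla\Phi\in G$ is a weak form of the far field condition in
\eqref{i3}: if $\Phi\to0$ at infinity and $\nabla\Phi\in L^2$, the truncations
$\operatorname{sgn}(\Phi)(|\Phi|-\eta)_+$ have bounded support, and their
gradients tend to $\nabla\Phi$ in $L^2$ as $\eta\to0$. Under \eqref{cyl} the
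condition is automatic, see Section \ref{disp}.

\begin{Remark}
Two details are worded differently in \cite{DFN}. First, the bound on
$\nabla\Phi_{0,\ep}$ in Section 3.1 there is printed without the factor
$\ep^{-1}$. That section requires bounded initial energy, and the proofs use
it, so \eqref{data} is the intended hypothesis. Second, test functions are
written there as $C^\infty$. For a smooth boundary this makes no difference.
For a $C^3$ boundary, tangential fields of finite smoothness have to be
admitted, as they are in Section 5 of \cite{DFN}.
\end{Remark}

Besides the standard properties of Sobolev spaces, we use the classical
regularity estimate for the Neumann problem \cite[Section 15]{ADN},
\cite[Chapter 2]{Gr}. Let $j\in\{0,1\}$ and $1<a<\infty$. If
$\psi\in W^{1,2}_{\rm loc}(\Ov\Omega)$ is a weak solution of $\Delta\psi=g$,
$\nabla\psi\cdot\nu=0$, then
\begin{equation}\label{ell}
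\|\nabla\psi\|_{W^{j+1,a}(\Omega_r)}\le c(r,a)
\big(\|g\|_{W^{j,a}(\Omega_{2r})}+\|\nabla\psi\|_{L^a(\Omega_{2r})}\big).
\end{equation}
(The usual lower order term $\|\psi\|_{L^a}$ is removed by subtracting the
mean of $\psi$ in each coordinate patch.) The constant does not depend on the
centre of the balls. Summing over a covering, we get the same estimate with
$\Omega$ in place of $\Omega_r$ and $\Omega_{2r}$.

\section{Main results}\label{m}

In both theorems, $\Omega$ is a uniform $C^3$ domain, $p$ satisfies
\eqref{pres}, and $(n_\ep,\vu_\ep,\Phi_\ep)$, $\ep\to0$, are finite energy
weak solutions with data \eqref{data}. The statements contain Theorems 3.1 and
3.2 of \cite{DFN}.

\subsection{Limit at constant viscosity}

\begin{Theorem}\label{T1}
Assume \eqref{spec} and $\mu_\ep=\mu>0$. Then
\begin{equation}\label{m1}
\esssup_{t\in(0,T)}\|n_\ep-\Ov n\|_{L^2+L^{5/3}(\Omega)}\le c\ep .
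\end{equation}
Along a subsequence, $\vu_{0,\ep}\to\vU_0$ weakly in $L^2(\Omega;\R^3)$ and
\[
\vu_\ep\to\vU\quad\text{weakly in }L^2(0,T;W^{1,2}(\Omega;\R^3))
\text{ and strongly in }L^2((0,T)\times\Omega_r;\R^3)
\]
for all $r>0$. The limit $\vU$ is solenoidal and tangential. It is a weak
solution of
\[
\Ov n(\partial_t\vU+\vU\cdot\nabla\vU)+\nabla\Pi
=\Div\tS(\nabla\vU)-\frac{\Ov n}\tau\vU,\qquad
[\tS(\nabla\vU)\nu]\times\nu|_{\partial\Omega}=0,
\]
with $\vU(0)=\vH[\vU_0]$. That is,
\begin{equation}\label{m2}
\int_0^T\Big\{\Ov n\Big(\vU,\partial_t\varphi-\frac\varphi\tau\Big)
+\big(\Ov n\,\vU\otimes\vU-\tS(\nabla\vU),\nabla\varphi\big)\Big\}\dd t
=-\Ov n\big(\vH[\vU_0],\varphi(0)\big)
\end{equation}
for all solenoidal tangential $\varphi\in C^1_c([0,T)\times\Ov\Omega;\R^3)$.
\end{Theorem}

\subsection{Limit at vanishing viscosity}

\begin{Theorem}\label{T2}
Assume \eqref{cyl}, $\mu_\ep\to0$, and
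\[
N_{0,\ep}\to N_0,\qquad\vu_{0,\ep}\to\vu_0\qquad\text{strongly in }L^2(\Omega).
\]
Suppose that the damped Euler system
\begin{equation}\label{euler}
\partial_t\vv+\vv\cdot\nabla\vv+\frac1\tau\vv+\nabla\Pi=0,\quad\Div\vv=0,\quad
\vv\cdot\nu|_{\partial\Omega}=0,\quad\vv(0)=\vH[\vu_0]
\end{equation}
has a solution with $\vv\in C([0,T_{\max});W^{k,2}(\Omega))$ and
$\nabla\Pi\in C([0,T_{\max});W^{k-1,2}(\Omega))$, where $k>5/2$.

Then \eqref{m1} holds. Moreover, if $T_{\rm loc}<T_{\max}$ and
$T_{\rm loc}\le T$, then
\begin{gather}
\esssup_{t\in(0,T_{\rm loc})}
\big\|\vH\big[\sqrt{n_\ep/\Ov n}\;\vu_\ep\big]-\vv\big\|\to0,\label{m3}\\
\sqrt{n_\ep/\Ov n}\;\vu_\ep\to\vv\quad\text{in }
L^a(0,T_{\rm loc};L^2(\Omega_r;\R^3))
\quad\text{for all }r>0,\ 1\le a<\infty.\label{m4}
\end{gather}
\end{Theorem}

In the proofs we take $\Ov n=1$. The general case reduces to this one on
replacing $n$, $\Phi$, $\ep^2$, $\mu_\ep$ by their quotients by $\Ov n$, and
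$p$ by $s\mapsto p(\Ov ns)/\Ov n^2$. We put $\gamma=p'(1)$, omit the index
$\ep$ on the solutions, and take $\ep$ small. Constants never depend on $\ep$.

\section{Uniform bounds}\label{ub}

By \eqref{pres}, $h(n)$ is comparable to $(n-1)^2$ on $[0,2]$ and to
$(n-1)^{5/3}$ on $[2,\infty)$. Put
$\zeta(n)=\operatorname{sgn}(n-1)\sqrt{2h(n)/\gamma}$. Then
\begin{equation}\label{point}
(\sqrt n-1)^2+|\zeta(n)-(n-1)|+|p(n)-p(1)-\gamma(n-1)|\le c\,h(n)
\quad\text{for all }n\ge0 .
\end{equation}
Indeed, the left-hand side is continuous and is $O(n^{5/3})$ at infinity. It
is $O((n-1)^2)$ near $n=1$, because $h\in C^3(0,\infty)$, $h(1)=h'(1)=0$ and
$h''(1)=\gamma$. Set
\[
N=\frac{n-1}\ep,\qquad\vV=n\vu,\qquad\vE=\frac{\nabla\Phi}\ep,\qquad
\sigma=\frac{\zeta(n)}\ep,\qquad\vq=\sqrt n\,\vu .
\]
In these variables the energy is a sum of squares:
\[
\cE=\tfrac12\big(\|\vq\|^2+\|\vE\|^2+\gamma\|\sigma\|^2\big).
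\]
We have $\cE(0)\le c$ by \eqref{data}, and
$(\tS,\nabla\vu)=\|\tS\|^2/(2\mu_\ep)$. Hence \eqref{w4} gives, for $t=0$ and
a.a.\ $t$,
\begin{equation}\label{ub1}
\|\vq\|+\|\vE\|+\|\sigma\|\le c,\qquad\|h(n)\|_{L^1}\le c\ep^2,\qquad
\int_0^T\|\tS\|^2\dd t\le c\mu_\ep .
\end{equation}
Since $\vV-\vq=(\sqrt n-1)\vq$, it follows from \eqref{point} that
\begin{equation}\label{ub2}
\|\sqrt n-1\|+\|\vV-\vq\|_{L^1}+\|N-\sigma\|_{L^1}\le c\ep .
\end{equation}
The bound on $h(n)$, used separately on $\{n\le2\}$ and $\{n>2\}$, proves
\eqref{m1} in both theorems. In turn, \eqref{m1} and \eqref{ell} yield
\begin{equation}\label{ub3}
\esssup_{t\in(0,T)}\|\vE\|_{W^{1,5/3}(\Omega_r)}\le c(r).
\end{equation}

For Theorem \ref{T1} we also need a bound on $\vu$. Tangential fields in
$W^{1,2}$ satisfy the classical identity
\[
\frac1{\mu_\ep}(\tS,\nabla\vu)=\|\nabla\vu\|^2+\frac13\|\Div\vu\|^2
-\int_{\partial\Omega}(\vu\cdot\nabla\nu)\cdot\vu\dd S .
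\]
It is obtained by integrating
$\Div(\vu\cdot\nabla\vu-\vu\Div\vu)=\nabla\vu:\nabla^t\vu-(\Div\vu)^2$ for
regular fields and using density, cf.\ \cite[Section 3.1.1]{Gr}. The curvature
of $\partial\Omega$ is bounded, so by the trace inequality the boundary term
is at most $c\|\vu\|\,\|\vu\|_{W^{1,2}}$. Therefore
\[
\|\vu\|_{W^{1,2}}^2\le c\mu_\ep^{-1}(\tS,\nabla\vu)+c\|\vu\|^2 .
\]
The set $\{n<1/2\}$ has measure at most $c\ep^2$, so
\[
\|\vu\|^2\le2\|\vq\|^2+|\{n<1/2\}|^{2/3}\|\vu\|_{L^6}^2
\le c+c\ep^{4/3}\|\vu\|_{W^{1,2}}^2 .
\]
For small $\ep$ the last term can be absorbed, and we get
\begin{equation}\label{ub4}
\mu_\ep\int_0^T\|\vu\|^2_{W^{1,2}}\dd t\le c .
\end{equation}

\section{Acoustic equation}\label{a}

In this section we assume only \eqref{spec} and that $\mu_\ep$ is bounded.

\subsection{Gradients of bounded frequency}

Since $\Delta_N$ is injective, the isometry
$(-\Delta_N)^{1/2}\psi\mapsto\nabla\psi$ extends to a unitary map
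$J:L^2(\Omega)\to G$. The operator $\cL=J(-\Delta_N)J^{-1}$ in $G$ is
self-adjoint and non-negative, and has no eigenvalues. For bounded Borel
functions $b$,
\begin{equation}\label{inter}
b(\cL)\nabla\psi=\nabla\,b(-\Delta_N)\psi,\qquad\psi\in W^{1,2}(\Omega).
\end{equation}
Let $P_R$ and $Q_R$ be the spectral projections of $-\Delta_N$ and $\cL$ for
the interval $[0,R]$. Extend $Q_R$ by zero on $G^\perp$, and let $G_R$ be its
range. The union of the spaces $G_R$ is dense in $G$.

We claim that every $\phi\in G_R$ is a tangential field of class
$C^1(\Ov\Omega)$, with
\begin{gather}
\nabla\Div\phi=-\cL\phi,\qquad
\|\Div\phi\|^2=(\cL\phi,\phi)\le R\|\phi\|^2,\label{band1}\\
\|\phi\|_{W^{1,2}}+\|\phi\|_{W^{2,6}}+\|\phi\|_{W^{1,\infty}}
\le c_R\|\phi\| .\label{band2}
\end{gather}
By density it suffices to take $\phi=\nabla\psi$ with $\psi=P_R\psi$. Then
$\phi$ is tangential, and \eqref{band1} follows from \eqref{inter}. Estimate
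\eqref{ell} with $(j,a)=(0,2)$ bounds $\phi$ in $W^{1,2}$, and likewise
$\cL\phi$. By the Sobolev inequality, $\phi$ is then bounded in $L^6$ and
$\Div\phi$ in $W^{1,6}$. Now \eqref{ell} with $(j,a)=(1,6)$ bounds $\phi$ in
$W^{2,6}$, which embeds into $C^1(\Ov\Omega)\cap W^{1,\infty}$.

\subsection{Reduction to an ordinary differential equation}

By \eqref{ub3} and the Sobolev embedding, $\vE\otimes\vE$ belongs to
$W^{1,1}_{\rm loc}(\Ov\Omega)$. As $\vE$ is a gradient with $\Div\vE=N$,
\[
\frac1{\ep^2}n\nabla\Phi=\frac1\ep\vE+N\vE
=\frac1\ep\vE+\Div\Big(\vE\otimes\vE-\frac12|\vE|^2\tI\Big).
\]
We insert this into \eqref{w3} and integrate by parts. There is no boundary
term, because $\vE$ and $\varphi$ are tangential. Thus
\begin{equation}\label{mom}
\big[(\vV,\varphi)\big]_0^s=\int_0^s\Big\{
\Big(\vV,\partial_t\varphi-\frac\varphi\tau\Big)
+\frac{(\vE,\varphi)+\gamma(N,\Div\varphi)}\ep
+(\tT-\tS,\nabla\varphi)\Big\}\dd t,
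\end{equation}
where
\[
\tT=\vq\otimes\vq-\vE\otimes\vE
+\Big(\frac12|\vE|^2+\frac{p(n)-p(1)-\gamma(n-1)}{\ep^2}\Big)\tI .
\]
By \eqref{point} and \eqref{ub1},
\begin{equation}\label{Tb}
\tT\ \text{is bounded in }L^\infty(0,T;L^1(\Omega)).
\end{equation}
All coefficients in \eqref{mom} lie in $L^2(0,T;L^1+L^2)$. Using cut-offs
$\chi(x/r)$, $r\to\infty$, we see that \eqref{mom} holds for every tangential
$\varphi\in C^1([0,T]\times\Ov\Omega)$ such that
$\varphi,\partial_t\varphi,\nabla\varphi\in L^\infty(0,T;L^2\cap L^\infty)$.
We call such fields \emph{admissible}; they include the elements of $G_R$. In
the same way, \eqref{w1} and \eqref{w2} hold for $\psi=\Div\phi$ with
$\phi\in G_R$.

Fix $R$. Put $\vF=Q_R\vE$, and define $\vw(t),\vf(t)\in G_R$ by
\begin{equation}\label{def}
(\vw,\phi)=(\vV,\phi),\qquad
(\vf,\phi)=(\tT-\tS,\nabla\phi)-\frac1\tau(\vw,\phi)
\qquad\text{for all }\phi\in G_R .
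\end{equation}
This is possible by \eqref{band2} and the Riesz theorem. Moreover,
\eqref{ub1}, \eqref{ub2} and \eqref{Tb} give
\begin{equation}\label{wb}
\|\vw-Q_R\vq\|\le c_R\ep,\qquad\|\vw\|+\|\vF\|\le c_R,\qquad
\int_0^T\|\vf\|\dd t\le c_R .
\end{equation}
Taking $\psi=\Div\phi$ in \eqref{w1}, we find
\begin{equation}\label{NF}
(N,\Div\phi)=(\vE,\cL\phi)=(\cL\vF,\phi),\qquad\phi\in G_R .
\end{equation}
The same test function in \eqref{w2} now gives
$\ep[\cL\vF]_0^s=-\int_0^s\cL\vw\dd t$. Here $\cL$ can be cancelled, as it is
bounded and injective on $G_R$. Finally, take $\varphi=\phi$ in \eqref{mom}
and use \eqref{NF}. Since $G_R$ is separable, after a change on a null set of
times the functions $\vF,\vw:[0,T]\to G_R$ are absolutely continuous, attain
their initial values, and solve
\begin{equation}\label{ode}
\ep\vF'=-\vw,\qquad\ep\vw'=\cA\vF+\ep\vf,\qquad\cA=(1+\gamma\cL)|_{G_R}.
\end{equation}
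The operator $\cA$ is bounded and symmetric, and has no eigenvalues.

\subsection{The virial identity}

\begin{Lemma}\label{L1}
For every $\phi\in G$, the functions $t\mapsto(\vq,\phi)$ and
$t\mapsto(\vE,\phi)$ tend to zero in $L^2(0,T)$ as $\ep\to0$.
\end{Lemma}

\begin{proof}
Define symmetric operators $X_\ep$, $Y_\ep$ on $G_R$ by
\[
(X_\ep\phi,\chi)=\int_0^T(\vF,\phi)(\vF,\chi)\dd t,\qquad
(Y_\ep\phi,\chi)=\int_0^T(\vw,\phi)(\vw,\chi)\dd t .
\]
Their Hilbert--Schmidt norms are at most $\int_0^T\|\vF\|^2\dd t$ and
$\int_0^T\|\vw\|^2\dd t$. So every sequence $\ep\to0$ has a subsequence along
which they converge weakly to symmetric Hilbert--Schmidt operators $X$, $Y$.
By \eqref{ode},
\[
\ep\frac{\mathrm d}{\mathrm dt}\big[(\vF,\phi)(\vw,\chi)\big]
=-(\vw,\phi)(\vw,\chi)+(\vF,\phi)(\vF,\cA\chi)+\ep(\vF,\phi)(\vf,\chi).
\]
Integrating over $(0,T)$ and using \eqref{wb}, we obtain $Y=\cA X$ in the
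limit. Taking adjoints gives $\cA X=X\cA$.

If $X\ne0$, then $X$, being compact and symmetric, has a non-zero eigenvalue.
Its eigenspace is finite-dimensional and invariant under $\cA$, so it contains
an eigenvector of $\cA$. This is impossible, and hence $X=Y=0$.

Thus $(\vF,\phi)$ and $(\vw,\phi)$ tend to zero in $L^2(0,T)$ for
$\phi\in G_R$. By \eqref{wb}, so do $(\vE,\phi)$ and $(\vq,\phi)$. As $R$ is
arbitrary, the lemma follows by density from \eqref{ub1}.
\end{proof}

\section{Compactness of the velocity -- proof of Theorem \ref{T1}}\label{c}

By \eqref{data} and \eqref{ub4}, the weak limits $\vU_0$ and $\vU$ exist along
a subsequence. By \eqref{ub2} and \eqref{ub4}, the fields $\vu$, $\vq$, $\vV$
differ by $O(\ep)$ in $L^2(0,T;L^1)$. We first show that
\begin{equation}\label{c1}
(\vu-\vU,\phi)\to0,\qquad(\vE,\phi)\to0\qquad\text{in }L^2(0,T)
\quad\text{for all }\phi\in L^2(\Omega;\R^3).
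\end{equation}
For $\vE$ this is Lemma \ref{L1}, since $\vE(t)\in G$. For $\vu$, it is enough
to show that $(\vu,\phi)$ is precompact in $L^2(0,T)$ for $\phi$ in a set with
dense span.

If $\phi\in G_R$, then $(\vu,\phi)\to0$ by Lemma \ref{L1}. In particular
$\vU(t)\in G^\perp$, so $\vU$ is solenoidal and tangential. If
$\phi\in G^\perp$ is admissible, the term of order $1/\ep$ in \eqref{mom}
vanishes. Then $(\vV,\phi)$ is bounded in $W^{1,2}(0,T)$, and $(\vu,\phi)$ is
precompact in $L^2(0,T)$.

It remains to check that the admissible fields in $G^\perp$ are dense in
$G^\perp$. Let $\phi\in G^\perp$ be orthogonal to all of them. It is then
orthogonal to all solenoidal fields in $C_c^\infty(\Omega)$, so
$\phi=\nabla\psi$ by de Rham's theorem. The condition $\phi\in G^\perp$ says
that $\psi$ solves the homogeneous Neumann problem. By \eqref{ell},
$\phi\in W^{1,2}\cap W^{2,6}$. Hence $\phi$ is itself admissible, and
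$\phi=0$. This proves \eqref{c1}.

Let $\{e_j\}$ be an orthonormal basis of $L^2(\Omega_r;\R^3)$, extended by
zero. By Rellich's theorem, the unit ball of $W^{1,5/3}(\Omega_{2r})$ is
precompact in $L^2(\Omega_r)$. So for each $\eta>0$ there is $j_\eta$ such
that
\[
\|\vg\|^2_{L^2(\Omega_r)}\le\sum_{j\le j_\eta}(\vg,e_j)^2
+\eta\|\vg\|^2_{W^{1,5/3}(\Omega_{2r})}\quad\text{for all }\vg .
\]
Take $\vg=\vu-\vU$ and $\vg=\vE$, and integrate in time. By \eqref{c1},
\eqref{ub3} and \eqref{ub4},
\[
\vu\to\vU,\qquad\vE\to0\qquad\text{in }L^2((0,T)\times\Omega_r).
\]
Also $\vq\to\vU$ in this space, by \eqref{m1}, \eqref{ub4} and the inequality
\[
\|\vq-\vu\|^2_{L^2(\Omega_r)}\le\int_{\Omega_r}|n-1|\,|\vu|^2\dd x
\le\|n-1\|_{L^{5/3}(\Omega_r)}\|\vu\|^2_{L^5(\Omega)} .
\]
For $\varphi$ as in \eqref{m2}, the term of order $1/\ep$ and the multiple of
$\tI$ in $\tT$ drop out of \eqref{mom}. Letting $\ep\to0$ in the remaining
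terms gives \eqref{m2}. Theorem \ref{T1} is proved.

\section{Vanishing viscosity -- proof of Theorem \ref{T2}}\label{z}

We may assume $T=T_{\rm loc}$, and we write $x=(z,y)\in\Sigma\times\R$.

\subsection{Dispersion along the axis}\label{disp}

By the spectral theorem, $L^2(\Sigma)$ can be identified with a space
$L^2(M,\mathrm dm)$ on which the negative Neumann Laplacian of $\Sigma$ acts
as multiplication by a function $\lambda(m)\ge0$. Then $-\Delta_N$ becomes
$\lambda-\partial_y^2$, and for $\psi\in W^{1,2}(\Omega)$ and a.a.\ $y$,
\begin{equation}\label{slice}
\int_\Sigma|\nabla\psi(z,y)|^2\dd z
=\int_M\big(\lambda|\psi(m,y)|^2+|\partial_y\psi(m,y)|^2\big)\dd m .
\end{equation}
The Fourier transform in $y$ turns $-\Delta_N$ into multiplication by
$\lambda(m)+\xi^2$. The level sets of this function have measure zero. Hence
\eqref{spec} holds, and Section \ref{a} applies.

We also note that every gradient $\vg=\nabla\psi\in L^2(\Omega;\R^3)$ belongs
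to $G$. Indeed, for each $l\in\R$ the function
$\psi(z,y+l)-\psi(z,y)=\int_0^l g_3(z,y+s)\dd s$ lies in $W^{1,2}(\Omega)$, so
$\vH$ annihilates its gradient. As $\vH$ commutes with translations in $y$,
the field $\vH[\vg]\in L^2$ is independent of $y$, and therefore zero.

\begin{Lemma}\label{L2}
For fixed $R$, the fields $\vw$ and $\vF$ tend to zero in
$L^2(0,T;W^{1,\infty}(\Omega))$ as $\ep\to0$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $0\le\lambda\le R$, $I=[-\sqrt R,\sqrt R]$ and
$\omega(\xi)=\sqrt{1+\gamma\lambda+\gamma\xi^2}$. We claim that
\begin{equation}\label{d1}
\int_0^T\sup_{y\in\R}\Big|\int_I
e^{\mathrm i(y\xi-t\omega(\xi)/\ep)}g(\xi)\dd\xi\Big|^2\dd t
\le c_R\sqrt\ep\,\|g\|^2_{L^2(I)} .
\end{equation}
This is the usual $TT^*$ argument. For a measurable function $y(t)$, let
$\cK g(t)$ be the inner integral at $y=y(t)$. The operator $\cK\cK^*$ on
$L^2(0,T)$ has the kernel
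\[
\int_Ie^{\mathrm i\theta(\xi)}\dd\xi,\qquad
\theta(\xi)=(y(t)-y(s))\xi-\frac{t-s}\ep\,\omega(\xi).
\]
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that
$|\int_Ie^{\mathrm i\theta}\dd\xi|\le c\,(\min_I|\theta''|)^{-1/2}$ for smooth
real $\theta$, with an absolute constant $c$. Since
$\omega''=\gamma(1+\gamma\lambda)\omega^{-3}\ge1/c_R$ on $I$, the kernel is
bounded by $c_R\sqrt\ep\,|t-s|^{-1/2}$. Young's inequality gives
$\|\cK\|^2=\|\cK\cK^*\|\le c_R\sqrt\ep$, whatever the function $y(t)$.
Choosing $y(t)$ rational and such that at least half of the supremum is
attained, we get \eqref{d1}.

\emph{Step 2.} We now allow complex values. Put
$|\phi|_*=\esssup_y\|\phi(\cdot,y)\|_{L^2(\Sigma)}$. This norm is continuous
on $G_R$, since $|\phi|_*\le c\|\phi\|_{W^{1,2}}$. Let $\phi=\nabla\psi$ with
$\psi=P_R\psi$. The Fourier transform $\hat\psi(m,\xi)$ vanishes unless
$\lambda(m)\le R$ and $\xi\in I$. Apply \eqref{d1} to
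$g=\sqrt{\lambda(m)}\,\hat\psi(m,\cdot)$ and to $g=\xi\hat\psi(m,\cdot)$, and
integrate over $M$. By \eqref{inter} and \eqref{slice},
\begin{equation}\label{d2}
\int_0^T\big|e^{-\mathrm it\sqrt\cA/\ep}\phi\big|_*^2\dd t
\le c_R\sqrt\ep\,\|\phi\|^2 .
\end{equation}
By density, this holds for all $\phi\in G_R$.

\emph{Step 3.} By \eqref{ode}, the field $\vZ=\vw+\mathrm i\sqrt\cA\,\vF$
solves $\vZ'=-\mathrm i\ep^{-1}\sqrt\cA\,\vZ+\vf$. Duhamel's formula,
Minkowski's inequality and \eqref{d2} give
\[
\Big(\int_0^T|\vZ|_*^2\dd t\Big)^{1/2}
\le c_R\ep^{1/4}\Big(\|\vZ(0)\|+\int_0^T\|\vf\|\dd t\Big)\le c_R\ep^{1/4}.
\]
The same argument applies to $\cA^{-1/2}\vZ$. Taking real and imaginary parts,
we see that $|\vw|_*$ and $|\vF|_*$ tend to zero in $L^2(0,T)$.

Each point of $\Omega$ is the vertex of a finite cone $C\subset\Omega$ of
fixed shape and size. On $C$ we have $\|\phi\|_{L^2(C)}\le c|\phi|_*$ and the
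Gagliardo--Nirenberg inequality \cite{Ni}
\[
\|\phi\|_{W^{1,\infty}(C)}\le
c\|\phi\|_{W^{2,6}(C)}^{5/6}\|\phi\|_{L^2(C)}^{1/6}.
\]
By \eqref{band2}, it follows that
$\|\phi\|_{W^{1,\infty}(\Omega)}\le c_R\|\phi\|^{5/6}|\phi|_*^{1/6}$ on $G_R$.
In view of \eqref{wb}, this proves the lemma.
\end{proof}

\subsection{The limit $\ep\to0$}

Keep $R$ fixed, and let $o(1)$ denote quantities that tend to zero with $\ep$,
uniformly for $t=0$ and a.a.\ $t\in(0,T)$. We combine the energy inequality
\eqref{w4} with three identities.

\begin{enumerate}
\item Let
\[
\cE_R=\tfrac12\big(\|\vw\|^2+(\cA\vF,\vF)\big)
=\tfrac12\big(\|\vw\|^2+\|\vF\|^2+\gamma\|\Div\vF\|^2\big).
\]
By \eqref{ode} and \eqref{def},
$\cE_R'=(\vf,\vw)=(\tT-\tS,\nabla\vw)-\|\vw\|^2/\tau$. By \eqref{Tb},
\eqref{ub1}, \eqref{band2} and Lemma \ref{L2},
\[
\int_0^T|(\tT-\tS,\nabla\vw)|\dd t
\le c\int_0^T\|\nabla\vw\|_{L^\infty}\dd t+c_R\sqrt{\mu_\ep}\to0 .
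\]
Hence
\begin{equation}\label{z1}
\big[\cE_R\big]_0^s+\frac1\tau\int_0^s\|\vw\|^2\dd t=o(1).
\end{equation}

\item Multiplying \eqref{euler} by $\vv$, we get
\begin{equation}\label{z2}
\Big[\frac12\|\vv\|^2\Big]_0^s+\frac1\tau\int_0^s\|\vv\|^2\dd t=0 .
\end{equation}

\item The field $\vv$ takes values in $G^\perp$. It is admissible by
\eqref{euler} and the Sobolev embedding, as $k>5/2$. Take $\varphi=\vv$ in
\eqref{mom}, replace $\vV$ by $\vq$ using \eqref{ub2}, and substitute for
$\partial_t\vv$ from \eqref{euler}. The viscous term is $O(\sqrt{\mu_\ep})$.
Since $(\vv,\nabla|\vv|^2)=0$, the result can be written as
\begin{multline*}
\big[(\vq,\vv)\big]_0^s+\frac2\tau\int_0^s(\vq,\vv)\dd t
=\int_0^s\big((\vq-\vv)\otimes(\vq-\vv)-\vE\otimes\vE,\nabla\vv\big)\dd t\\
+\int_0^s\big(\vq,\nabla(\tfrac12|\vv|^2-\Pi)\big)\dd t+o(1).
\end{multline*}
The gradient in the last integral lies in $C([0,T];G)$, so it is a uniform
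limit of step functions with values in $G$. By Lemma \ref{L1} and \eqref{ub1},
that integral is $o(1)$. Consequently
\begin{equation}\label{z3}
-\big[(\vq,\vv)\big]_0^s-\frac2\tau\int_0^s(\vq,\vv)\dd t
\le\int_0^s\big(|\vq-\vv|^2+|\vE|^2,|\nabla\vv|\big)\dd t+o(1).
\end{equation}
\end{enumerate}

The quantity to be estimated is
\[
D=\|\vq-\vv-\vw\|^2+\|\vE-\vF\|^2+\gamma\|\sigma-\Div\vF\|^2 .
\]
Because $\vw$ and $\vF$ are projections of the solution, the cross terms are
known without any further use of the equations. We have $(\vv,\vw)=0$ and
$(\vE,\vF)=\|\vF\|^2$. By \eqref{ub2}, \eqref{def} and \eqref{NF},
\begin{align*}
(\vq,\vw)&=(\vV,\vw)+o(1)=\|\vw\|^2+o(1),\\
(\sigma,\Div\vF)&=(N,\Div\vF)+o(1)=\|\Div\vF\|^2+o(1).
\end{align*}
Expanding the squares, we obtain
\begin{align*}
\|\vq-\vv-\vw\|^2&=\|\vq\|^2-\|\vw\|^2+\|\vv\|^2-2(\vq,\vv)+o(1),\\
\tfrac12D&=\cE-\cE_R+\tfrac12\|\vv\|^2-(\vq,\vv)+o(1).
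\end{align*}
Now drop the viscous dissipation from \eqref{w4}, subtract \eqref{z1}, and add
\eqref{z2} and \eqref{z3}. This gives
\[
\Big[\frac12D\Big]_0^s+\frac1\tau\int_0^s\|\vq-\vv-\vw\|^2\dd t
\le\int_0^s\big(|\vq-\vv|^2+|\vE|^2,|\nabla\vv|\big)\dd t+o(1).
\]
The integrand on the right is at most
\[
2\|\nabla\vv\|_{L^\infty}D
+2\big(\|\vw\|_{L^\infty}\|\vw\|+\|\vF\|_{L^\infty}\|\vF\|\big)\|\nabla\vv\|,
\]
and the second term tends to zero in $L^1(0,T)$ by Lemma \ref{L2}. Gronwall's
lemma yields
\begin{equation}\label{z4}
\limsup_{\ep\to0}\ \esssup_{t\in(0,T)}D(t)\le e^{\kappa T}\limsup_{\ep\to0}D(0),
\qquad\kappa=4\|\nabla\vv\|_{L^\infty((0,T)\times\Omega)} .
\end{equation}
The constant $\kappa$ does not depend on $R$.

\subsection{The limit $R\to\infty$}

By \eqref{data}, $n(0)\to1$ uniformly, and
$|\sigma(0)-N_{0,\ep}|\le c\ep N_{0,\ep}^2$ by \eqref{point}. Hence
\[
\vq(0)\to\vu_0,\qquad\vw(0)\to Q_R\vu_0,\qquad\sigma(0)\to N_0
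\qquad\text{in }L^2(\Omega).
\]
At $t=0$, equation \eqref{w1} extends to all $\psi\in W^{1,2}(\Omega)$. Since
$Q_R\nabla\psi=\nabla P_R\psi$, it gives
\begin{gather*}
(\vF(0),\nabla\psi)=-(P_RN_{0,\ep},\psi),\\
|(\vE(0)-\vF(0),\nabla\psi)|=|(N_{0,\ep},\psi-P_R\psi)|
\le R^{-1/2}\|N_{0,\ep}\|\,\|\nabla\psi\| .
\end{gather*}
Thus $\Div\vF(0)=P_RN_{0,\ep}$ and
$\|\vE(0)-\vF(0)\|\le R^{-1/2}\|N_{0,\ep}\|$. In particular, no convergence of
the initial electric fields is needed. We conclude that
\begin{equation}\label{z5}
\limsup_{\ep\to0}D(0)\le\|\vu_0-\vH[\vu_0]-Q_R\vu_0\|^2
+\frac{\|N_0\|^2}R+\gamma\|N_0-P_RN_0\|^2,
\end{equation}
and the right-hand side tends to zero as $R\to\infty$.

Finally, $\vH[\vw]=0$ and $\vH[\vv]=\vv$, so
\[
\|\vH[\vq]-\vv\|\le\sqrt D,\qquad
\|\vq-\vv\|_{L^2(\Omega_r)}\le\sqrt D+|\Omega_r|^{1/2}\|\vw\|_{L^\infty}.
\]
The left-hand sides do not depend on $R$. Let $\ep\to0$ and then $R\to\infty$.
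By \eqref{z4}, \eqref{z5} and Lemma \ref{L2}, we obtain \eqref{m3}, and
\eqref{m4} with $a=2$. The other exponents follow because $\vq-\vv$ is bounded
in $L^\infty(0,T;L^2(\Omega))$. Theorem \ref{T2} is proved.

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg. Estimates near the boundary
for solutions of elliptic partial differential equations satisfying general
boundary conditions I. \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{ACJP} G.~Al\`i, L.~Chen, A.~J\"ungel, Y.-J.~Peng. The
zero-electron-mass limit in the hydrodynamic model for plasmas.
\emph{Nonlinear Anal.} 72 (2010), 4415--4427.

\bibitem{Br} Y.~Brenier. Convergence of the Vlasov--Poisson system to the
incompressible Euler equations. \emph{Comm. Partial Differential Equations} 25
(2000), 737--754.

\bibitem{CDM} L.~Chen, D.~Donatelli, P.~Marcati. Incompressible type limit
analysis of a hydrodynamic model for charge-carrier transport.
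arXiv:1210.4070.

\bibitem{DG} B.~Desjardins, E.~Grenier. Low Mach number limit of viscous
compressible flows in the whole space. \emph{Proc. R. Soc. Lond. A} 455
(1999), 2271--2279.

\bibitem{DFN} D.~Donatelli, E.~Feireisl, A.~Novotn\'y. On the vanishing
electron-mass limit in plasma hydrodynamics in unbounded media.
\emph{J. Nonlinear Sci.} 22 (2012), 985--1012. Section and theorem numbers
refer to arXiv:1112.2562.

\bibitem{FGN} E.~Feireisl, I.~Gallagher, A.~Novotn\'y. A singular limit for
compressible rotating fluids. arXiv:1009.1802.

\bibitem{FKM} E.~Feireisl, C.~Klingenberg, S.~Markfelder. On the low Mach
number limit for the compressible Euler system. arXiv:1804.09509.

\bibitem{Gr} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains.}
Pitman, Boston, 1985.

\bibitem{KvN} B.~O.~Koopman, J.~von Neumann. Dynamical systems of continuous
spectra. \emph{Proc. Natl. Acad. Sci. USA} 18 (1932), 255--263.

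\bibitem{LL} J.~Lampart, M.~Lewin. A many-body RAGE theorem. arXiv:1503.00496.

\bibitem{Ma} N.~Masmoudi. Incompressible, inviscid limit of the compressible
Navier--Stokes system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18
(2001), 199--224.

\bibitem{Ni} L.~Nirenberg. On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\bibitem{St} E.~M.~Stein. \emph{Harmonic Analysis.} Princeton University
Press, Princeton, 1993.

\bibitem{TWZ} T.~Tang, E.~Wiedemann, L.~Zhu. Inviscid incompressible limit for
degenerate compressible Navier--Stokes equations on expanding domains.
arXiv:2607.25028.

\bibitem{XZ} J.~Xu, T.~Zhang. Zero-electron-mass limit of Euler--Poisson
equations. arXiv:1205.3539.

\bibitem{YSL} Y.~Yu, C.~Su, M.~Lu. Singular limits for non-isentropic
compressible rotating fluids. arXiv:2603.15064.

\end{thebibliography}

\end{document}
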